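# The Kane–Mele invariant as an obstruction to splitting, in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunk and Szabo interpreted the three-dimensional Kane–Mele invariant as the obstruction to putting the sewing matrix in block form up to nonequivariant homotopy. We prove that such a homotopy forces an actual equivariant splitting of the bundle. This holds for bundles of rank $2n$ on every finite involutive complex of dimension at most $2n+1$, and the bound is sharp for every $n$. On Brillouin tori of any dimension, Kane–Mele invariants are the only obstructions to splitting in this range. For all closed oriented 3-manifolds with orientation-reversing involution, we solve the splitting problem and prove a canonical localisation formula. The formula allows fixed surfaces, which answers a question of De Nittis and Gomi in dimension three.

## 1. Introduction

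### 1.1 Setting

Let $(X,\tau)$ be a connected finite $\mathbb Z_2$-CW complex. A *lift* on a Hermitian bundle $E\to X$ is a fibrewise antiunitary map $\Theta:E\to E$ covering $\tau$. It is *Quaternionic* if $\Theta^2=-1$ and *Real* if $\Theta^2=1$. A *Q-bundle* is a bundle with a Quaternionic lift. Two lifts are *homotopic* if they are joined by a path of lifts, with no condition on their squares.

On $X\times\mathbb C^{2n}$ a lift has the form $\Theta(x,v)=(\tau x,w(x)\bar v)$. The map $w:X\to U(2n)$ is its *sewing matrix*. The lift is Quaternionic if $w\circ\tau=-w^T$ and Real if $w\circ\tau=w^T$. Homotopy of lifts is ordinary, nonequivariant homotopy of $w$. Changes of trivialisation act by $w\mapsto a\,w\,(a\circ\tau)^T$.

A Q-bundle *splits* if it is an orthogonal sum $E=F\oplus\Theta F$ for a complex subbundle $F$. Equivalently,
$$E\cong h(F):=F\oplus\overline{\tau^*F},\qquad \Theta(v_1,v_2)=(-v_2,v_1).$$
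We write $\mathbb H=h(X\times\mathbb C)$ for the trivial Q-bundle of rank 2.

### 1.2 Previous results

The obstruction theorem of Bunk and Szabo [BS, §5.3] concerns a closed oriented three-dimensional $X$, an orientation-reversing $\tau$ with fixed points, and a Q-bundle that is trivial as a complex bundle. They set
$$\mathrm{KM}(E)=(-1)^{\nu(w)},\qquad \nu(w)=\frac1{24\pi^2}\int_X\operatorname{tr}(w^{-1}dw)^3. \tag{1}$$
Their theorem states that $\mathrm{KM}(E)=1$ if and only if, in some trivialisation, $w$ is nonequivariantly homotopic to a block matrix
$$\begin{pmatrix}0&g\\-(g\circ\tau)^T&0\end{pmatrix}, \tag{2}$$
or equivalently to the constant matrix $J$ given by $g=1$. They stress that these homotopies ignore the involution. An equivariant homotopy to (2) cannot be expected, since it would make $E$ trivial as a Q-bundle. The natural equivariant question is whether $E$ splits with $F$ possibly nontrivial.

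The following is known about that question.

- Ferreri, Monaco and Peluso [FMP] proved that every Q-bundle on the Brillouin torus $T^2$ splits. The subsequent paper [MMP] also treats dimensions at most 2.
- Kellendonk [Ke] characterised, through the Wood–Karoubi sequence, the K-theory classes that have a representative with a spin symmetry. This is the stable form of splitting.
- On $T^3$, it is known in physics that a nontrivial strong index prevents splitting; see [L].

For localisation, the equality of (1) with the Fu–Kane–Mele Pfaffian product is known on $T^3$ [WQZ, FM, G]. The formulas of [BS] require a filtration of $X$ by fundamental domains, and the authors report finding no canonical way to recover the Pfaffian from them [BS, §7.4]. The most general Pfaffian formula I know is that of De Nittis and Gomi [DG2, Theorem 1.3]. It assumes that $X^\tau$ is finite and nonempty and that all Real line bundles on $X$ are trivial. They ask whether it extends to fixed sets of positive dimension.

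### 1.3 New results

**Theorem A.** *Let $(E,\Theta)$ be a Q-bundle of rank $2n$ on $X$, with $\dim X\le 2n+1$. The following are equivalent.*

1. *$E$ splits.*
2. *$\Theta$ is homotopic to a Quaternionic lift that splits.*
3. *$\Theta$ is homotopic to a Real lift.*

*In particular, if a sewing matrix of $E$ is nonequivariantly homotopic to a matrix (2), then $E$ splits.*

Let $T^d=(\mathbb R/2\pi\mathbb Z)^d$ with $\tau(k)=-k$. A *coordinate subtorus* is obtained by setting some coordinates, possibly none, equal to $0$ or $\pi$. On a torus of dimension $\equiv3\pmod 8$, let $\mathrm{KM}\in\{\pm1\}$ be the strong invariant of Kitaev's table [Ki], recalled in §4. When there is a sewing matrix, this invariant is the parity of its winding number, so it extends (1).

**Theorem B.** *Let $E$ be a Q-bundle of rank $2n$ on $T^d$, with $d\le 2n+1$. The following are equivalent.*

1. *$\mathrm{KM}(E|_T)=1$ for every coordinate subtorus $T$ of dimension $\equiv3\pmod 8$.*
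2. *$E$ splits.*

*If $E$ is trivial as a complex bundle, they are also equivalent to each of the following.*

3. *In some trivialisation, $w$ is homotopic to a matrix (2).*
4. *In some trivialisation, $w$ is homotopic to $J$.*

**Theorem C (sharpness).** *Let $n\ge1$.*

1. *There is a Q-bundle of rank $2n$ on $T^{2n+2}$ that satisfies B(1) and does not split.*
2. *There is a Q-bundle of rank $2n$ on a complex of dimension $2n+2$ that has a null-homotopic sewing matrix and does not split.*

For the last two theorems, let $X$ be a closed connected oriented smooth 3-manifold and $\tau$ a smooth orientation-reversing involution. Then $X^\tau$ is the disjoint union of a finite set and a closed surface $\Sigma$. Either may be empty, and $\Sigma$ need not be orientable. Let $E$ be any Q-bundle of rank $2n$. We define $\mathrm{KM}(E)$ by its Chern–Simons invariant (§6), which again extends (1).

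The line bundle $\det E$ is Real. Over a fixed point $x$, its real part is canonically oriented by
$$v_1\wedge\Theta v_1\wedge\dots\wedge v_n\wedge\Theta v_n,$$
where $v_1,\dots,v_n$ is any quaternionic basis of $E_x$. This orientation underlies the Furuta–Kametani–Matsue–Minami invariant; see [DG1].

Call a smooth invariant section $\omega$ of $\det E$ *admissible* if it is transverse to zero and has no zeros on $X^\tau$. Let $\epsilon_Y(\omega)=\pm1$ be its sign on a component $Y$ of $X^\tau$. Its zero set is a union of circles. Let $N(\omega)$ be the number of these circles that $\tau$ maps to themselves.

**Theorem D.** *Admissible sections exist, and for each of them*
$$\mathrm{KM}(E)=(-1)^{N(\omega)}\prod_{Y\in\pi_0(X^\tau)}\epsilon_Y(\omega)^{\chi(Y)}, \tag{3}$$
*where $\chi$ is the Euler characteristic. In particular, suppose that $E$ has a sewing matrix $w$ with $\det w=\rho^2$ for a continuous $\tau$-invariant function $\rho$. (Such a $\rho$ exists whenever $\det w$ is null-homotopic.) Then*
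$$\mathrm{KM}(E)=\prod_{Y\in\pi_0(X^\tau)}\Big(\frac{\operatorname{Pf}w}{\rho}\Big|_Y\Big)^{\chi(Y)}. \tag{4}$$

The theorem of De Nittis and Gomi is recovered by taking $X^\tau$ finite and $\omega$ nowhere zero.

**Theorem E.**

1. *If $\Sigma=\varnothing$, then $E$ splits if and only if $\mathrm{KM}(E)=1$.*
2. *If $\Sigma\ne\varnothing$, then $E$ always splits. For every splitting $E\cong h(F)$,*
$$\mathrm{KM}(E)=(-1)^{\langle c_1(F),[\Sigma]\rangle},$$
*where $[\Sigma]$ is the mod 2 fundamental class.*

## 2. Standard tools

We use three known facts. K-theory of noncompact spaces has compact supports, and $\sigma$ denotes the real line with involution $-1$.

**(K1)** [A, D] Tensor product makes $KR^*\oplus KQ^*$ a multiplicative cohomology theory, and the forgetful map $\phi$ to complex K-theory is multiplicative. There is an invertible element $u\in KQ^4(\mathrm{pt})$. Hence $KQ^j(\mathrm{pt})\cong KO_{4-j}$, where
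$$KO_j=\mathbb Z,\ \mathbb Z_2\,\eta,\ \mathbb Z_2\,\eta^2,\ 0,\ \mathbb Z,\ 0,\ 0,\ 0\qquad(j\equiv0,\dots,7\bmod 8).$$
The map $\phi:KO_j\to K^{-j}(\mathrm{pt})$ is an isomorphism for $j\equiv0$, multiplication by 2 for $j\equiv4$, and zero otherwise.

**(K2)** [A] There is a Thom class $b\in KR^{-1}(\sigma)$. Multiplication by it gives isomorphisms $KR^j(X)\cong KR^{j-1}(X\times\sigma)$, and likewise for $KQ$. The restriction of $b$ to $0\in\sigma$ is $\eta$, and $\phi(b)$ generates $K^{-1}(\mathbb R)$.

**(K3)** (Wood–Karoubi; see [S, Ke].) The sequence
$$K(X)\xrightarrow{\,h\,}KQ(X)\xrightarrow{\,\eta\,}KQ^{-1}(X)$$
is exact.

We also need the usual stable ranges; compare [BM].

**Lemma 1.** *Let $n\geq 1$.*

(a) *If $\dim X\le2n+1$, every element of $K(X)$ of rank $n$ is the class of a bundle.*

(b) *If $\dim X\le4n+1$, every Q-bundle of even rank at least $2n$ has the form $E\oplus\mathbb H^k$ with $E$ of rank $2n$.*

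(c) *If $\dim X\le4n$, two Q-bundles of rank $2n$ with the same class are isomorphic. The same holds for complex bundles.*

(d) *If $\dim X\le4n-1$, the map $[X,U(2n)]\to K^{-1}(X)$ is bijective.*

*Proof.* The complex statements are classical consequences of the connectivity of the spheres $U(m)/U(m-1)$.

Let $E'$ be a Q-bundle of rank $2m$ with $m>n$. An isometric embedding $\mathbb H\to E'$ is the same as an equivariant section of the bundle of orthonormal 2-frames, with involution $(v_1,v_2)\mapsto(-\Theta v_2,\Theta v_1)$. The fibre is $(4m-4)$-connected. Over a fixed point, its fixed set is $S^{4m-1}$. So equivariant sections extend over all free or fixed cells of dimension at most $4m-3$, and $4m-3\ge4n+1$. This proves (b).

If $\dim X\le4n$, the same argument on $X\times[0,1]$ shows that any two such embeddings are homotopic. Their orthogonal complements are therefore isomorphic. Q-bundles with the same class become isomorphic after adding some $\mathbb H^k$, and we can now cancel these summands one at a time. ∎

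**Corollary 2.** *If $\dim X\le2n+1$, a Q-bundle $E$ of rank $2n$ splits if and only if $\eta[E]=0$.*

*Proof.* By (K3), $\eta[E]=0$ if and only if $[E]=h(\xi)$ for some $\xi\in K(X)$, necessarily of rank $n$. By Lemma 1(a), $\xi=[F]$ for a bundle $F$. Since $2n+1\le4n$, Lemma 1(c) gives $E\cong h(F)$. ∎

## 3. Proof of Theorem A

The implication (1)⇒(2) is trivial.

For (2)⇒(3), let $\Theta'$ be a Quaternionic lift with $E=F\oplus\Theta'F$. Put $S_t=1_F\oplus e^{i\pi t}1_{\Theta'F}$. Then $\Theta'S_t$ is a path of lifts. Since $S_1$ anticommutes with $\Theta'$, we have $(\Theta'S_1)^2=1$.

For (3)⇒(1) we use the antipodal circle. This device comes from Atiyah's description of self-conjugate K-theory [A], and the coboundary computation below parallels the relations of united K-theory [Bo].

Let $\Theta_t$, $0\le t\le1$, be a path of lifts with $\Theta_0=\Theta$ and $\Theta_1^2=1$. Let $D\subset\mathbb C$ be the unit disc with involution $z\mapsto-z$, and let $C=\partial D$. The trivial line bundle on $C$ has the Quaternionic lift $(z,v)\mapsto(-z,z\bar v)$. Call this Q-bundle $\Lambda$.

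The pullback of $E$ to $X\times C$ has two Real lifts,
$$R_0(v,z)=(z\Theta_0v,-z),\qquad R_1(v,z)=(\Theta_1v,-z).$$
The first defines the external product $E\boxtimes\Lambda$. The second extends over $X\times D$.

We claim that these two Real bundles are isomorphic. For $z=e^{i\pi t}$ with $0\le t\le1$, define unitary automorphisms of $E$ by
$$a_z=\Theta_t\Theta_0^{-1},\qquad a_{-z}=\Theta_1a_z(z\Theta_0)^{-1}.$$
Both formulas give $a_{-1}=\Theta_1\Theta_0^{-1}$. The first gives $a_1=1$, and the second gives $a_1=-\Theta_1^2\Theta_0^{-2}=1$. So $a$ is a continuous automorphism over $X\times C$. By construction, $aR_0=R_1a$ over the upper half-circle. Since $R_0$ and $R_1$ are involutions, this also holds over the lower half-circle. The claim follows.

Let $\delta$ be the coboundary of the pair $(D,C)$, or of its product with $X$. The claim shows that $[E]\cdot[\Lambda]$ extends over $X\times D$. Hence
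$$[E]\cdot\delta[\Lambda]=\delta([E]\cdot[\Lambda])=0\quad\text{in }KR^1(X\times\sigma^2).$$
By (K1) and (K2),
$$\delta[\Lambda]\in KQ^1(\sigma^2)\cong KQ^3(\mathrm{pt})\cong\mathbb Z_2,$$
and this group is generated by $\eta u\,(b\times b)$.

Every class in $KQ(D)=KQ(\mathrm{pt})$ has even rank, whereas $\Lambda$ has rank one. So $\delta[\Lambda]\neq0$, and therefore $\eta u[E]\cdot(b\times b)=0$. Multiplication by $u$ and by $b\times b$ is injective. Thus $\eta[E]=0$, and $E$ splits by Corollary 2.

Finally, a matrix (2) defines a Quaternionic lift that splits with $F=\mathbb C^n\oplus0$. This gives the last assertion. ∎

## 4. Brillouin tori: proof of Theorem B

Identify $T^1\setminus\{0\}$ with $\sigma$, so that $\pi$ corresponds to the origin. Let $b_i\in KR^{-1}(T^d)$ be the pullback of $b$ along the $i$-th coordinate, and put $b_I=\prod_{i\in I}b_i$. The class $b_i$ restricts to $0$ on $\{k_i=0\}$ and to $\eta$ on $\{k_i=\pi\}$.

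The point $0$ is an equivariant retract of $T^1$. So (K2) and induction show that $KQ^*(T^d)=\bigoplus_I KQ^*(\mathrm{pt})\,b_I$. Write
$$[E]=\sum_{I\subset\{1,\dots,d\}}e_Ib_I,\qquad e_I\in KQ^{|I|}(\mathrm{pt})\cong KO_{4-|I|}.$$
If $d\equiv3\pmod8$, the top coefficient lies in $KO_1=\mathbb Z_2$. By definition, $\mathrm{KM}(E)=1$ if this coefficient vanishes, and $\mathrm{KM}(E)=-1$ otherwise. Congruences for $|I|$ below are modulo 8.

**Lemma 3.** *In every rank, B(1) is equivalent to $\eta[E]=0$.*

*Proof.* By (K1), $\eta[E]=0$ if and only if
$$e_I=0\ \text{ for all }|I|\equiv3,\qquad \eta e_I=0\ \text{ for all }|I|\equiv4. \tag{5}$$
Let $|I|\equiv3$. Consider the subtorus whose free coordinates are those in $I$, whose coordinates in a set $P$ equal $\pi$, and whose remaining coordinates vanish. The top coefficient of the restriction of $E$ is
$$\sum_{Q\subset P}\eta^{|Q|}e_{I\cup Q}=e_I+\sum_{i\in P}\eta\, e_{I\cup\{i\}}.$$
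Here the terms with $|Q|=2$ vanish because $KO_7=0$, and those with $|Q|\ge3$ vanish because $\eta^3=0$. So (5) implies B(1). Taking $P$ empty, and then $P$ a singleton, gives the converse. ∎

Lemma 3 and Corollary 2 prove B(1)⇔B(2).

Now suppose that $E$ has a sewing matrix $w$. Write
$$[w]=\sum_{|I|\text{ odd}}\nu_I\,\phi(b_I)\in K^{-1}(T^d).$$
Up to sign, the integers $\nu_I$ are the usual winding numbers, namely the periods of the odd Chern character of $w$.

**Lemma 4.** *If $|I|\equiv3$, then $\nu_I$ is even if and only if $e_I=0$. All other $\nu_I$ are even.*

*Proof.* Realise $\mathbb H^n$ by the sewing matrix $J$. Pull back $E$ and $\mathbb H^n$ to $T^d\times[-1,1]$ with involution $(\tau,-1)$. Identify them over $T^d\times\{1\}$ by the identity matrix. The unique equivariant extension of this identification to $T^d\times\{-1\}$ is $x\mapsto Jw(\tau x)^{-1}$. These data define a relative class
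$$y=b\sum_Iy_Ib_I\in KQ(T^d\times\sigma),\qquad y_I\in KO_{3-|I|}.$$

The restriction of $y$ to $T^d\times\{0\}$ is $[E]-n[\mathbb H]$. Hence $e_I=\eta y_I$ for $I\ne\varnothing$.

The class $\phi(y)\in K(T^d\times\mathbb R)=K^{-1}(T^d)$ is, up to sign, the class of the clutching function $J(w\circ\tau)^{-1}$. Since $\tau^*=-1$ on $K^{-1}(T^d)$, we obtain $\nu_I=\pm\phi(y_I)$. Both assertions now follow from (K1). ∎

In particular, our definition of KM agrees with (1) on $T^3$.

We prove B(1)⇒B(4) under the weaker assumption $d\le4n-1$. By (5) and Lemma 4, $[w]=2\xi$ for some $\xi\in K^{-1}(T^d)$. The additive involution $[a]\mapsto[(a\circ\tau)^T]$ fixes $[w]$. It therefore fixes $\xi$, because $K^{-1}(T^d)$ is torsion-free. By Lemma 1(d), there is a map $a:T^d\to U(2n)$ with $[a]=-\xi$. Then
$$[a\,w\,(a\circ\tau)^T]=-\xi+2\xi-\xi=0.$$
By Lemma 1(d) again, this sewing matrix is null-homotopic, hence homotopic to $J$.

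The implication B(4)⇒B(3) is trivial, and B(3)⇒B(2) is Theorem A. ∎

## 5. Sharpness: proof of Theorem C

Let $S$ be the one-point compactification of $\sigma^2$. On both $S$ and $T^2$, the rank-zero part of $KQ$ is $KO_2=\mathbb Z_2$, and $\eta$ annihilates it. By (K3), the map $h$ from $\widetilde K\cong\mathbb Z$ to this group is onto. Consequently,
$$\text{on }S\text{ and on }T^2,\text{ the stable class of }h(F)\text{ determines }c_1(F)\bmod2. \tag{6}$$

**Part 1.** Write $T^{2n+2}=(T^2)^{n+1}$. Let $L_i$ be the pullback of a line bundle of degree one on the $i$-th factor, and put $x_i=c_1(L_i)$. By Lemma 1(b),
$$h(L_1)\oplus\dots\oplus h(L_{n+1})\cong E\oplus\mathbb H$$
for a Q-bundle $E$ of rank $2n$. By (K3), $\eta[E]=0$, so B(1) holds by Lemma 3.

Each $h(L_i)$ is trivial as a complex bundle, since it is pulled back from a bundle on $T^2$ with $c_1=0$. By Lemma 1(c), $E$ is also trivial as a complex bundle.

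Suppose that $E\cong h(F)$, so that $F$ has rank $n$. Applying (6) to the coordinate 2-tori gives $c_1(F)\equiv\sum_i x_i\pmod2$. Also $0=\mathrm{ch}_2(E)=2\,\mathrm{ch}_2(F)$. On a torus all the classes $\mathrm{ch}_k(F)$ are integral, and $(k-1)!$ is even for $k\ge3$. The total Chern class is therefore
$$c(F)=\exp\Big(\sum_{k\ge1}(-1)^{k-1}(k-1)!\,\mathrm{ch}_k(F)\Big)=\exp\Big(\sum_ix_i+2\sum_Im_I\theta_I\Big).$$
Here $m_I\in\mathbb Z$, and the $\theta_I$ are the monomials of positive even degree in the standard generators of $H^1$. These monomials commute and have square zero. Hence
$$c(F)=\prod_i(1+x_i)\prod_I(1+2m_I\theta_I)\equiv\prod_i(1+x_i)\pmod2.$$
So $c_{n+1}(F)\equiv x_1\cdots x_{n+1}\not\equiv0\pmod 2$. This is impossible for a bundle of rank $n$.

**Part 2.** If $n\ge2$, then $2n+2\le4n-1$. By §4, the bundle just constructed has a null-homotopic sewing matrix in some trivialisation.

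For $n=1$, let $f:S^3\to S$ represent twice the Hopf class. Form $X$ by attaching two 4-cells $e_+$ and $e_-$ to $S$ along $f$ and $\tau f$, and let $\tau$ exchange them. Let $\widehat S=D_+\cup_SD_-\cong S^3$ be the union of two cones on $S$, also exchanged by $\tau$. Coning off the attaching maps gives an equivariant map $q:X\to\widehat S$ that is the identity on $S$.

The map $q$ is null-homotopic. Indeed, its composite with the homotopy equivalence $\widehat S\to\widehat S/D_+$ factors through $X/(S\cup e_+)=S^4$ by the suspension of $\tau f$. That suspension vanishes in $\pi_4(S^3)=\mathbb Z_2$.

Let $L\to S$ have degree one, and let $w$ be a sewing matrix of $h(L)$. Since $\pi_2(U(2))=0$, it extends over $D_+$. Extend it over $D_-$ by the rule $w\circ\tau=-w^T$. Then $w\circ q$ is a null-homotopic sewing matrix on $X$. Let $E$ be the Q-bundle it defines.

If $E\cong h(F)$, then $c_1(E)=c_2(E)=0$ gives $c_1(F)^2=0$. The generator of $H^2(X)\cong\mathbb Z$ has a square of infinite order, because $f$ has Hopf invariant 2. So $c_1(F)=0$. Since $E|_S=h(L)$, this contradicts (6). ∎

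## 6. Localisation: proof of Theorem D

From now on $X$ is a 3-manifold as in §1.3, and bundles and sections are smooth.

### 6.1 The invariant

Choose a $\Theta$-invariant Hermitian connection on $E$. Let $cs\in\mathbb R/\mathbb Z$ be the value on $[X]$ of its Cheeger–Simons class $\hat c_2$ [CS]. This class is natural and depends continuously on the connection. It is unchanged by complex conjugation and by adding a trivial summand with trivial connection.

Since $\tau$ reverses orientation, $cs=-cs$. Invariant connections form an affine space, so
$$\mathrm{KM}(E):=e^{2\pi i\,cs}\in\{\pm1\}$$
is independent of the connection.

If $E$ is trivial as a complex bundle, this is (1), by [BS, §5.2]. The Chern–Simons form used there omits the term proportional to $\alpha\wedge d\alpha$, where $\alpha$ is the trace of the connection form. That term integrates to zero, because $\tau^*\alpha+\alpha$ is closed and $\tau$ reverses orientation.

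By Lemma 1(b), $E$ is the sum of a Q-bundle of rank two and $\mathbb H^{n-1}$. The trivial summand changes neither KM, nor $\det E$, nor the orientation of the real part of $\det E$ over $X^\tau$. So for (3) we may assume that $E$ has rank two.

In rank two, $\hat c_2$ is the Euler character, which has the following description [CS]. The unit sphere bundle $S(E)$ carries Chern's transgression 3-form $\psi$. It is natural under bundle maps preserving metric, connection and fibre orientation. It has integral $\pm1$ over each fibre, and it is closed because $\dim X=3$. For every unit section $s$,
$$cs\equiv\int_Xs^*\psi\pmod{\mathbb Z}. \tag{7}$$

### 6.2 A special admissible section

For a section $s$ of $E$, put $s^\dagger=\Theta\circ s\circ\tau$. Then $s^{\dagger\dagger}=-s$, so $\omega_s=s\wedge s^\dagger$ is invariant. If $s$ is nowhere zero, then $\omega_s$ is positive on $X^\tau$.

A nowhere-zero section $s_0$ exists because $E$ has real rank 4. Let $x$ be a zero of $\omega_{s_0}$, so that $x\neq\tau x$. If a section $v$ vanishes at $\tau x$, then
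$$\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\,\omega_{s_0+\varepsilon v}(x)=v(x)\wedge s_0^\dagger(x),$$
and this can be any element of $\det E_x$. By compactness, finitely many such sections $v$ give a family that is transverse to zero for small parameter values. Parametric transversality, followed by normalisation, now gives a unit section $s$ with $\omega_s$ admissible. Let $Z$ be the zero set of $\omega_s$.

**Lemma 5.** $\mathrm{KM}(E)=(-1)^{N(\omega_s)}$.

*Proof.* An antiunitary map of $\mathbb C^2$ preserves orientation, so $\Theta^*\psi=\psi$. Hence $\int_X(s^\dagger)^*\psi=-\int_Xs^*\psi$. By the Gysin sequence, $s^\dagger_*[X]-s_*[X]$ is an integer multiple $k$ of the fibre class in $H_3(S(E))$. Thus $2\int_Xs^*\psi=\pm k$, and (7) gives $\mathrm{KM}(E)=(-1)^k$.

On $Z$ we have $s^\dagger=\lambda s$ for a map $\lambda:Z\to U(1)$. Applying $\dagger$ gives $-s=\overline{\lambda\circ\tau}\,\lambda s$. So $\lambda\circ\tau=-\lambda$.

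Let $\mu\ne1$ be a regular value of $\lambda$. The section $\mu s$ is disjoint from $s$ and meets each fibre once. So $k$ is congruent mod 2 to the intersection number of $\mu s$ with $s^\dagger$.

These two sections meet exactly over $\lambda^{-1}(\mu)$. Near $\mu s$, the map $v\mapsto(\arg\langle s,v\rangle,\ s\wedge v)$ gives fibre coordinates on $S(E)$. The intersections are therefore transverse, by the choices of $s$ and $\mu$. Hence $k$ is congruent to the mod 2 degree of $\lambda$.

Two circles of $Z$ that are exchanged by $\tau$ contribute equally to this degree. On an invariant circle, $\tau$ acts freely, so it is conjugate to the antipodal map. There $\lambda$ is an odd map and has odd degree. Thus $k\equiv N(\omega_s)\pmod2$. ∎

### 6.3 Independence of the section

Lemma 5 is formula (3) for $\omega_s$. It remains to show that the right side of (3) takes the same value on any two admissible sections $\omega_0$ and $\omega_1$.

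Choose a closed invariant tubular neighbourhood $U$ of $X^\tau$ on which neither section vanishes. Put
$$M=(X\setminus\operatorname{int}U)/\tau,$$
and let $t\in H^1(M;\mathbb Z_2)$ classify this double cover. The boundary of $M$ has one component $B_Y$ for each component $Y$ of $X^\tau$. It is $\mathbb{RP}^2$ if $Y$ is a point, and it is diffeomorphic to $Y$ if $Y$ is a surface.

The surface $\partial U$ is oriented and $\tau$ reverses its orientation. So $t|_{B_Y}=w_1(B_Y)$, and
$$\langle t^2,[B_Y]\rangle\equiv\chi(B_Y)=\chi(Y)\pmod2. \tag{8}$$

The bundle $\det E$ descends to a real plane bundle on $M$, and the $\omega_j$ descend to sections of it. If $Z_j\subset X$ is the zero set of $\omega_j$, then
$$N(\omega_j)\equiv\langle t,[Z_j/\tau]\rangle\pmod 2. \tag{9}$$

On $U$ write $\omega_1=f\omega_0$, where $f:U\to\mathbb C^\times$ satisfies $f\circ\tau=\bar f$. Retracting $U$ equivariantly onto $X^\tau$ and normalising deforms $f$, through such maps, to the locally constant function $\epsilon_Y(\omega_0)\epsilon_Y(\omega_1)$. So we can modify $\omega_1$ in a collar of $\partial M$, without changing its zeros, to arrange that
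$$\omega_1=\epsilon_Y(\omega_0)\epsilon_Y(\omega_1)\,\omega_0\quad\text{on }B_Y.$$

Define a section over $\partial(M\times[0,1])$ as follows.

- On $M\times\{j\}$, for $j=0,1$, take $\omega_j$.
- On $B_Y\times[0,1]$, take $\omega_0$ if the two signs agree.
- On $B_Y\times[0,1]$, if the signs differ, take $\big(1-2r+i\,r(1-r)g\big)\omega_0$ at height $r$. Here $g$ is a real function on $\partial U$ with $g\circ\tau=-g$ and with $0$ as a regular value.

In the last case the zero set is a curve in $B_Y\times\{1/2\}$ that is Poincaré dual to $t$.

Extend this section over $M\times[0,1]$, transversely to zero. Its zero set is a compact surface, and $t$ evaluates to zero on the boundary of that surface. By (8) and (9),
$$N(\omega_0)+N(\omega_1)\equiv\sum_{Y:\ \epsilon_Y(\omega_0)\ne\epsilon_Y(\omega_1)}\chi(Y)\pmod2.$$
This proves (3).

### 6.4 The Pfaffian formula

Return to rank $2n$. Let $e$ be the standard generator of $\det\mathbb C^{2n}$, and put $\omega=(-1)^n\rho\,e$. This section is nowhere zero. It is invariant because $\bar\rho\det w=\rho=\rho\circ\tau$.

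At a fixed point, choose an orthonormal quaternionic basis, and let $G$ be the unitary matrix with columns $v_1,\Theta v_1,\dots,v_n,\Theta v_n$. Then
$$w=G\begin{pmatrix}0&-1\\1&0\end{pmatrix}^{\oplus n}G^T,$$
so $\operatorname{Pf}w=(-1)^n\det G$. The positive vector in the determinant line is $(\det G)\,e$. Hence $\epsilon_Y(\omega)=(\operatorname{Pf}w/\rho)|_Y$, and (3) gives (4).

Finally, suppose that $\det w=e^{i\vartheta}$ with $\vartheta$ continuous. Then $\vartheta\circ\tau-\vartheta$ is constant and changes sign under $\tau$, so it is zero. We may therefore take $\rho=e^{i\vartheta/2}$. ∎

**Example.** The factor $(-1)^{N(\omega)}$ cannot be omitted, even when $E$ is trivial as a complex bundle. Let $X=S^2\times U(1)$ with $\tau(x,z)=(-x,z)$. Let $P_x$ be the projection onto the line $x\in S^2=\mathbb{CP}^1$, and put
$$w(x,z)=(zP_x+P_{-x})J.$$
Since $JP_x^T=P_{-x}J$, this is a Quaternionic sewing matrix. It is the Bott loop of the Hopf bundle, so $\nu(w)=\pm1$. Thus $\mathrm{KM}=-1$, although there are no fixed points. Here $\det w=z$ is invariant but has no square root.

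## 7. Splitting on 3-manifolds: proof of Theorem E

By Corollary 2, adding copies of $\mathbb H$ does not affect whether a Q-bundle on $X$ splits. Moreover, every complex bundle $F$ on $X$ is the sum of a line bundle and a trivial bundle. So we may again assume that $E$ has rank two.

### 7.1 The obstruction class

Let $V$ be the real rank-three bundle of traceless Hermitian endomorphisms of $E$, with norm $|A|^2=\frac12\operatorname{tr}A^2$ and involution $A\mapsto-\Theta A\Theta^{-1}$. Invariant unit sections of $V$ correspond to splittings of $E$, with $F$ the positive eigenline.

Under $A\mapsto iA$, the involution becomes conjugation by $\Theta$ on $\mathfrak{su}(E)$. It preserves the bracket, and hence the orientation. It is the identity over fixed points, since $\mathfrak{su}(2)=\mathfrak{sp}(1)$. So $V$ descends to an oriented bundle $V_0$ on the three-dimensional complex $X/\tau$. It follows that $E$ splits if and only if the Euler class
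$$e(V_0)\in H^3(X/\tau;\mathbb Z)$$
vanishes.

Take $U$ and $M$ as in §6.3. Write $\partial M=\partial_0M\sqcup\partial_1M$, where $\partial_0M$ comes from the isolated fixed points and $\partial_1M\cong\Sigma$. The space $X/\tau$ is obtained from $M$ by attaching a cone to each component of $\partial_0M$ and a collar to $\partial_1M$. The manifold $M$ is connected, since removing finitely many points does not disconnect $X$. Excision and Poincaré–Lefschetz duality give
$$H^3(X/\tau;\mathbb Z)\cong H^3(M,\partial_0M;\mathbb Z)\cong H_0(M,\partial_1M;\mathbb Z^{\mathrm{or}}),$$
where $\mathbb Z^{\mathrm{or}}$ is the orientation local system.

If $\Sigma\ne\varnothing$, this group is zero, so $E$ splits.

If $\Sigma=\varnothing$, the orientation cover $X\setminus\operatorname{int}U$ of $M$ is connected. The group is then $\mathbb Z_2$, generated by the class dual to a point.

### 7.2 Comparison with the Kane–Mele invariant

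Let $A$ be an invariant section of $V$ that is transverse to zero and has no zeros on $X^\tau$. Let $m(A)$ be the number of $\tau$-orbits of its zeros, and let $L_A\to\Sigma$ be its positive eigenline bundle.

**Lemma 6.** *Such sections exist, and for each of them*
$$\mathrm{KM}(E)=(-1)^{m(A)+\langle c_1(L_A),[\Sigma]\rangle}.$$

*Proof.* We first show that the right side is independent of $A$. Given $A_0$ and $A_1$, shrink $U$ so that neither vanishes on it. As nowhere-zero sections of $V_0$ over $U/\tau$, they have a primary difference class $\Delta\in H^2(U/\tau;\mathbb Z)$. Their relative Euler classes on $M$ differ by the coboundary of $\Delta|_{\partial M}$. Hence
$$m(A_0)-m(A_1)\equiv\langle\Delta,[\partial M]\rangle\equiv\langle\Delta,[\Sigma]\rangle\pmod2.$$
The second congruence uses the deformation retraction of $U/\tau$ onto $X^\tau$.

Over $\Sigma$, the sphere bundle of $V$ is the projective bundle $\mathbb P(E)$, and $L_{A_j}$ is the pullback of its tautological line bundle by $A_j/|A_j|$. That line bundle has degree $\pm1$ on each fibre. So $c_1(L_{A_0})-c_1(L_{A_1})=\pm\Delta|_\Sigma$, which proves independence.

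We now compute with one particular section. Take $s$ and $Z$ from §6.2. Let $p$ and $p'$ be the unit sections of $V$ whose positive eigenlines are spanned by $s$ and $s^\dagger$. The involution sends $p$ to $-p'$ and $p'$ to $-p$.

Choose a real function $f$ on $X$ with $f\circ\tau=-f$, such that $0$ is a regular value of $f|_Z$. To obtain one, choose such a function on $Z$, extend it, and antisymmetrise. Then
$$A=(p-p')+f\,(p+p')$$
is invariant. Its two summands are orthogonal, and $p=p'$ exactly on $Z$. So the zeros of $A$ are the zeros of $f|_Z$.

At such a zero, the derivative of $p-p'$ maps onto $p^\perp$ with kernel $TZ$, because $\omega_s$ is transverse to zero. The derivative of the second summand is $2\,df\otimes p$. Thus $A$ is transverse to zero.

On $X^\tau$ we have $p'=-p$ and $A=2p$, so $s$ trivialises $L_A$. The function $f|_Z$ descends to a section of the real line bundle on $Z/\tau$ classified by $t$. Therefore
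$$m(A)\equiv\langle t,[Z/\tau]\rangle\equiv N(\omega_s)\pmod 2.$$
Lemma 5 completes the proof. ∎

If $\Sigma=\varnothing$, then $e(V_0)=m(A)\bmod2$ by §7.1. Lemma 6 therefore gives E(1).

If $\Sigma\ne\varnothing$, we have already shown that $E$ splits. Given any splitting, apply Lemma 6 to $A=1_F\oplus(-1_{\Theta F})$. This section has no zeros and $L_A=F|_\Sigma$, which gives the formula in E(2). ∎

The proofs in §§6–7 develop ideas known on the torus: the zeros of $s\wedge s^\dagger$ are the Pfaffian zeros of Kane and Mele [KM], invariant loops represent the Fu–Kane–Mele indices in [TSG], and the zeros of $A$ correspond to the spin-Weyl points of [L].
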